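\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Thermal solitons]{Thermal solitons of the anisotropic Landau--Lifshitz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\E{{\mathbb E}}
\def\K{{\mathcal K}}
\def\Q{{\mathcal Q}}
\def\tS{{\widetilde S}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We determine the density of solitons of the one-dimensional Landau--Lifshitz
ferromagnet in thermal equilibrium, for every temperature and every anisotropy,
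including the biaxial one. The answer is a closed formula in ellipsoidal wave
functions. From it we deduce a thermodynamic Bethe ansatz equation, with the modified
Boltzmann statistics predicted in the easy axis case by Bastianello, Krajnik and
Ilievski \cite{BKI}, and the low temperature law for domain walls.
\end{abstract}

\maketitle

\section*{Introduction}

An integrable wave equation attaches to each field a linear differential operator, its
Lax operator, whose eigenvalues label the solitons contained in the field. If the field
is drawn from the Gibbs measure, then counting solitons per unit length means computing
the density of states of a random operator. Closed formulas are rare, and most of them
concern operators with independent coefficients. We obtain one for the
Landau--Lifshitz equation
$$
 S_t=S\times S_{xx}+S\times JS,\qquad S(x,t)\in S^2,\qquad J=\diag(J_1,J_2,J_3),
$$
with arbitrary anisotropy constants $J_1\le J_2\le J_3$.

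The model for such results is due to Frisch and Lloyd \cite{FL} and Halperin \cite{Ha}.
For a Schr\"odinger operator with a suitably normalized white noise potential, the
number of states per unit length below the energy $E$ is
$$
 \frac{1}{\pi^2\bigl({\rm Ai}(-E)^2+{\rm Bi}(-E)^2\bigr)} .
$$
It is found from the stationary law of the direction of a solution, and it is built
from a quadratic form in the solutions of a differential equation in the spectral
parameter. Spohn \cite{Sp} gave a formula of the same kind for the thermal Toda lattice,
in which a derivative with respect to the pressure appears.

For the Landau--Lifshitz equation the Gibbs measure at inverse temperature $\beta$ has
the formal density
$$
 \exp\Bigl\{-\frac{\beta}{2}\int\bigl(|S_x|^2+J_3-S\cdot JS\bigr)\,dx\Bigr\},
$$
and the linear problem, found by Sklyanin \cite{Sk}, is
$$
 \xi_x=-\frac i2\sum_{a=1}^3\sqrt{z-J_a}\;S_a(x)\,\sigma_a\,\xi .
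$$
Its coefficients are correlated, it is not self-adjoint, and in general its spectral
parameter lives on an elliptic curve.

The problem of describing a thermal field by its solitons goes back to the dilute kink
gas of \cite{KS} and \cite{CKBT}. For the sine-Gordon and Landau--Lifshitz equations,
the early attempts to make this description exact at all temperatures met with
inconsistencies; see \cite{Ch} and the account in \cite{BKI}. Progress came from
semiclassical limits of the quantum Bethe ansatz, in \cite{DGIV} for the isotropic
magnet, in \cite{KB} for sine-Gordon, and in \cite{BKI} for uniaxial magnets. According
to \cite{BKI}, the Boltzmann entropy of the solitons has to be corrected by terms which
are singular for small solitons. That derivation is formal, and the resulting integral
equations are solved numerically at finite temperature. Its authors point out that a
classical justification by inverse scattering is lacking. Brollo \cite{Br}, who recently
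treated the Toda chain by inverse scattering, notes a similar obstacle for breathers.
The one closed formula known to us is for $J=0$. There the problem is gauge equivalent
\cite{ZT} to the Zakharov--Shabat problem with white noise, which was solved by
Kazakopoulos and Moustakas \cite{KM}. For biaxial magnets we know of no exact
prediction.

We settle the problem for all $J$ and $\beta$. Let $P(z)=\prod_a(z-J_a)$. In section 1
we define a Hermitian form $G(z)$ in two solutions of the ellipsoidal wave equation.
Theorem \ref{main} says that the Lyapunov exponent $\gamma$ and the almost sure
limiting distribution $\nu$ of the eigenvalues per unit length are
$$
 \gamma=\frac14\frac{\partial}{\partial\beta}\log G,\qquad
 \nu=\frac{2\gamma}{\pi}\Bigl(\frac{d^2z}{|P|\,G^2}
      +{\bf 1}_{(J_1,J_2)}\frac{ds}{|P|^{1/2}\,G}\Bigr).
$$
The first term is spread over the complex plane and counts breathers. The second is
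carried by the real segment on which the eigenvalues of domain walls lie.

In section 2 we find the stationary law of the direction of $\xi$. It comes from the
kernel of an integral operator which commutes with the transfer operator of the Gibbs
measure. The idea of building such a kernel from a B\"acklund transformation is that of
Pasquier and Gaudin \cite{PG}; for dressing transformations of the Landau--Lifshitz
equation see \cite{Bo}. In section 3 we compute the eigenvalue of the integral operator
by recognizing that it solves a complex Cauchy problem for the Helmholtz equation. The
tools are Hadamard's method of descent and Leray's residue formula, and the outcome has
the same shape as the Hecke eigenvalues in \cite{EFK}. We then pass from $\gamma$ to
$\nu$ by subharmonicity, as in \cite{CS}.

In section 4 we derive the Bethe ansatz equation and the low temperature asymptotics.
We treat only the continuous magnet in zero external field. The lattice model and the
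chemical potential of \cite{BKI} are not considered.

\section{Preliminaries}

This section fixes the random field, the linear problem and the special functions.
The dot product is bilinear, also on $\C^3$, and $e_3=(0,0,1)$. We often use the rule
\begin{equation}\label{cross}
 My\times My'=(\det M)\,{}^tM^{-1}(y\times y')
\end{equation}
for an invertible $3\times3$ matrix $M$.

\subsection{Gibbs measure}

Let $dS$, $\nabla$ and $\Delta_S$ be the area element, the gradient and the Laplacian
of $S^2$. Put $(\Lambda_1,\Lambda_2,\Lambda_3)=S\times\nabla$, so that
$\Delta_S=\sum_a\Lambda_a^2$. With $J^*=\diag(J_2J_3,J_3J_1,J_1J_2)$, the operators of
the quantum Neumann problem are
$$
 H_1=\Delta_S+\beta^2\,S\cdot JS,\qquad
 H_2=-\sum_aJ_a\Lambda_a^2+\beta^2\,S\cdot J^*S .
$$
Their commutator $\beta^2\sum_a[\Lambda_a^2,\,S\cdot(J^*+J_aJ)S]$ vanishes, because the
$a$-th quadratic form is invariant under rotations about the $a$-th axis.

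The largest eigenvalue $E_1$ of $H_1$ is simple. Let $\psi>0$ be its eigenfunction with
$\int\psi^2dS=1$. By simplicity $\psi$ is even in each coordinate, and
$H_2\psi=E_2\psi$ for a real number $E_2$. The function $\psi$ is real analytic on
$S^2$, and $\psi,E_1,E_2$ depend analytically on $\beta\in\R$. Probabilistic statements
below assume $\beta>0$. The others hold also for $\beta=0$, where $\psi$ is constant
and $E_1=E_2=0$.

\begin{defn}
The {\it Gibbs measure} is the law of the stationary diffusion $(S(x))_{x\in\R}$ on
$S^2$ with generator $(2\beta)^{-1}\psi^{-1}(H_1-E_1)\psi$ and one-point law
$\psi^2dS$.
\end{defn}

By the Feynman--Kac formula this is the infinite volume limit of the measure in the
introduction. The process is ergodic and reversible, and its law is unchanged by each
sign change $S_a\to-S_a$.

\subsection{Lax operator}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $w\in\C^3$ define
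$T_x=T_x(w)\in SL_2(\C)$ by
\begin{equation}\label{lax}
 \frac{dT_x}{dx}=-\frac i2\sum_aw_aS_a(x)\sigma_a\,T_x,\qquad T_0=1 .
\end{equation}
We take $w_a^2=z-J_a$ with $z\in\C$ (see \cite{Sk}, \cite{FT}). The law of the process
$T_x$ does not depend on the signs of the $w_a$, and
$\overline{T_x(w)}=T_x(-\bar w_1,\bar w_2,-\bar w_3)$. Hence the {\it Lyapunov
exponent}
$$
 \gamma(z)=\lim_{L\to\infty}L^{-1}\,\E\log\|T_L\|\ \ge0
$$
is a function of $z$, and $\gamma(\bar z)=\gamma(z)$. Each $\E\log\|T_L\|$ is
continuous in $z$ and subharmonic off the points $J_a$, hence on $\C$. The limit is
decreasing along $L=2^n$, so $\gamma$ is subharmonic on $\C$.

We use the theorem of Oseledets \cite{Os} in the following form: almost surely
$\lim_{x\to\infty}x^{-1}\log|T_x\xi|$ exists for every nonzero $\xi\in\C^2$, and it
equals $\gamma$ for all $\xi$ outside at most one line.

Put
$$
 \Omega=\C\setminus[J_3,\infty),\qquad k=k(z)=\sqrt{J_3-z},\qquad \re k>0 .
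$$
Since $2(\im w_a)^2=|z-J_a|-\re z+J_a$ is nondecreasing in $J_a$, we have
$|\im w_a|\le\re k$. Therefore
\begin{equation}\label{upper}
 2\log\|T_L\|\le L\re k,\qquad 2\gamma\le\re k .
\end{equation}

To count the solitons in $[0,L]$, replace $S(x)$ by the vacuum $e_3$ outside this
interval, and take $z\in\Omega$, $w_3=ik$. The linear problem then has a square
integrable solution exactly when the upper left entry $a_L(w)$ of $T_L(w)$ vanishes.
Conjugation by $\sigma_3$ gives $a_L(-w_1,-w_2,w_3)=a_L(w)$. Thus
$$
 D_L(z)=a_L(w_1,w_2,ik)\,a_L(w_1,-w_2,ik)
$$
is even in $w_1$ and in $w_2$. It is holomorphic on $\Omega$, and
$D_L(\bar z)=\overline{D_L(z)}$.

\begin{defn}
The {\it soliton counting measure} $\nu_L$ is $L^{-1}$ times the sum of the unit masses
at the zeros of $D_L$ in $\Omega$, taken with multiplicity.
\end{defn}

In the inverse scattering method for $J_2<J_3$, a zero in $[J_1,J_2]$ corresponds to a
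domain wall of energy $2k$, and a pair of zeros $z,\bar z$ to a breather (a precessing
soliton) of energy $4\re k$; see \cite{Bo}, \cite{KIK}. The half line $[J_3,\infty)$ is
the continuous spectrum of the vacuum. We need this dictionary only to interpret the
results.

\subsection{Ellipsoidal wave functions}

On $\C\setminus(-\infty,J_3]$ we use principal square roots and write
$$
 W(z)=\diag\bigl(\sqrt{z-J_a}\,\bigr),\qquad \sqrt{P(z)}=\det W(z).
$$
The {\it ellipsoidal wave equation} attached to $\psi$ is
\begin{equation}\label{ode}
 4\sqrt P\,\bigl(\sqrt P\,y'\bigr)'+\bigl\{\beta^2z(z-\tr J)+E_1z+E_2\bigr\}\,y=0 .
\end{equation}
The next lemma is classical for distinct $J_a$; the integral relation in it goes back to
M\"oglich and Malurkar (see \cite{Ar}). We give a proof which covers every $J$.

\begin{lem}\label{wave}
{\rm (i)} The formula $r=W(z)S$, where $z>J_3$ and $S\in S^2$, gives local coordinates
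on $\R^3$. The function $y(z)\psi(S)$ is annihilated by $\Delta_r+\beta^2$ if and only
if $y$ solves \eqref{ode}.

{\rm (ii)} The entire function
$$
 f(z)=\int_{S^2}\cosh\bigl(\beta\sqrt{J_3-z}\;S_3\bigr)\,\psi(S)\,dS
$$
solves \eqref{ode}. It is real on $\R$ and positive on $(-\infty,J_3]$.
\end{lem}

\begin{proof}
(i) Put $\tau=|W^{-1}S|^2$. The vector $\partial_zr=\frac12W^{-1}S$ is normal to the
ellipsoid $W(z)S^2$. By \eqref{cross} the volume element is
$\frac12\tau\sqrt P\,dz\,dS$, and
$$
 |\nabla_ru|^2=\frac4\tau(\partial_zu)^2+\frac1{\tau P}\sum_a(z-J_a)(\Lambda_au)^2 .
$$
The fields $\Lambda_a$ are divergence free, and
$\tau P=z(z-\tr J)+z\,S\cdot JS+S\cdot J^*S$. Hence
$$
 \tau P\,(\Delta_r+\beta^2)=4(\sqrt P\,\partial_z)^2+\beta^2z(z-\tr J)+zH_1+H_2 .
$$

(ii) The function $\Phi(r)=\int e^{i\beta\,r\cdot S'}\psi(S')\,dS'$ is annihilated by
$\Delta_r+\beta^2$. With $s=S\cdot WS'$, and $H_1$ acting on $S$, we have
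$$
 H_1e^{i\beta s}
 =\bigl\{\beta^2(S\cdot JS+S'\cdot JS'+s^2-z)-2i\beta s\bigr\}e^{i\beta s},
$$
which is symmetric in $S$ and $S'$. So $S\mapsto\Phi(WS)$ is annihilated by $H_1-E_1$
and is a multiple of $\psi$. Putting $S=e_3$ we find
$\Phi(WS)=f(z)\psi(S)/\psi(e_3)$. Now apply (i).
\end{proof}

\begin{defn}\label{defG}
Let $y_1,y_2$ be solutions of \eqref{ode} which are real on $(J_3,\infty)$ and satisfy
$\sqrt P\,(y_1y_2'-y_1'y_2)=1$. For $z$ in the upper half plane $\HH$ put
$$
 G(z)=G(\bar z)=\im\bigl(\,\overline{y_1(z)}\,y_2(z)\bigr).
$$
\end{defn}

Two such bases differ by an element of $SL_2(\R)$, so $G$ does not depend on the choice.
Fixing initial values at a point $z_0>J_3$, we see that $G$ is real analytic in
$(z,\beta)$. The same is true of its continuation from $\HH$ across any component of
$\R\setminus\{J_1,J_2,J_3\}$. At $\beta=0$ it reduces to
$$
 G_0(z)=\im\int_{z_0}^z\frac{d\zeta}{\sqrt{P(\zeta)}}\qquad(z\in\HH).
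$$

\section{Explicit formula for the stationary measure}

Throughout this section $z\in\HH$ is fixed. Write $W(z)=A+iB$. The diagonal matrices
$A$ and $B$ are positive, and
\begin{equation}\label{AB}
 A^2-B^2=\re z-J,\qquad B=c\,(\det A)\,A^{-1},\qquad c:=\frac{\im z}{2\det A}.
\end{equation}
We record the direction of a solution $\xi(x)=T_x\xi(0)$ by the point $m\in S^2$ with
$m_a=\xi^*\sigma_a\xi/|\xi|^2$. Let $\Pi$ be the orthogonal projection onto $m^\perp$.
By \eqref{lax},
\begin{equation}\label{riccati}
 \frac{dm}{dx}=X(S,m):=AS\times m+\Pi BS,\qquad
 \frac{d}{dx}\log|\xi|=\frac12\,Bm\cdot S .
\end{equation}
Thus $(S(x),m(x))$ is a diffusion on $S^2\times S^2$ with generator
$$
 {\mathcal L}=(2\beta)^{-1}\psi^{-1}(H_1-E_1)\psi+X,
$$
where $H_1$ acts on $S$ and the vector field $X$ differentiates in $m$.

For $m\in S^2$ put
$$
 v=cAm,\qquad p=Bm,\qquad N=1+|v|^2,\qquad Cy=y+v\times y .
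$$
Then $\det C=N$, $C+{}^tC=2$ and $Cv={}^tCv=v$. The Cayley transform $R={}^tC^{-1}C$ is
a rotation about $v$. We define
\begin{equation}\label{backlund}
 \tS=RS,\qquad F=p\cdot(S+\tS),\qquad
 (\K h)(S,m)=h(\tS)\,\frac{e^{\beta F}}{N}
\end{equation}
for $h\in C^\infty(S^2)$. Note that $c$, $\tS$, $F$ and $N$ do not depend on $\beta$.

\begin{thm}\label{stat}
{\rm (i)} There is a number $Q=Q(z,\beta)>0$ such that
$\int(\K\psi)(S,m)\,dm=Q\,\psi(S)$.

{\rm (ii)} The probability measure
$$
 \rho=Q^{-1}\,\psi(S)\,\psi(\tS)\,\frac{e^{\beta F}}{N}\,dS\,dm
$$
is stationary for the diffusion $(S(x),m(x))$.

{\rm (iii)} With $Q_0=Q(z,0)$ we have
\begin{equation}\label{gammaQ}
 \gamma=\frac14\frac{\partial}{\partial\beta}\log Q>0,\qquad
 4\beta\gamma\ge\log\frac{Q}{Q_0}.
\end{equation}
\end{thm}

\begin{proof}
All three parts rest on the identity
\begin{equation}\label{key}
 H_1\K h-\K H_1h=2\beta\,\dv_m(X\,\K h),
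\end{equation}
which we prove first. Since $S+\tS=2\,{}^tC^{-1}S$, the function $F$ is linear in $S$:
$$
 F=b\cdot S,\qquad b:=2C^{-1}p,\qquad
 \nabla F=b-FS=(S\times b)\times S,\qquad \Delta_SF=-2F .
$$
Let a dot denote the derivative along $X$, with $S$ held fixed. After division by
$e^{\beta F}/N$, the two sides of \eqref{key} are
\begin{gather*}
 2\beta\,(\nabla h)(\tS)\cdot R\nabla F
 +h(\tS)\bigl\{-2\beta F+\beta^2\bigl(|\nabla F|^2+S\cdot JS-\tS\cdot J\tS\bigr)\bigr\},\\
 2\beta\,(\nabla h)(\tS)\cdot\dot\tS
 +h(\tS)\bigl\{2\beta\bigl(\dv_mX-\dot N/N\bigr)+2\beta^2\dot F\bigr\}.
\end{gather*}
The field $X$ is the sum of a rotation and the gradient of $m\mapsto BS\cdot m$, so
$\dv_mX=-2\,p\cdot S$. It is therefore enough to show
\begin{align}
 \dot\tS&=R\nabla F,\label{id1}\\
 2\,p\cdot S&=F-\dot N/N,\label{id2}\\
 2\dot F&=|\nabla F|^2+S\cdot JS-\tS\cdot J\tS.\label{id3}
\end{align}

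By \eqref{cross} and \eqref{AB},
\begin{equation}\label{rule}
 cA(Ay\times y')=y\times By',\qquad\text{in particular}\quad A(v\times y')=m\times By'.
\end{equation}
As $\Pi y=(m\times y)\times m$ and $CS={}^tC\tS$, this gives
\begin{equation}\label{twoX}
 X=ACS\times m=A\,{}^tC\tS\times m=A\tS\times m-\Pi B\tS .
\end{equation}
Using \eqref{rule} and \eqref{cross} once more, we get
\begin{equation}\label{vdot}
 \dot v=cAX=CS\times p=\tfrac12\,CS\times Cb=\tfrac12N\,{}^tC^{-1}(S\times b).
\end{equation}
For any variation $\delta v$ with $S$ fixed, the relation ${}^tC\tS=CS$ gives
${}^tC\,\delta\tS=\delta v\times(S+\tS)=2\,\delta v\times{}^tC^{-1}S$. By \eqref{cross}
this reads
\begin{equation}\label{var}
 \delta\tS=\frac2N\,R\bigl({}^tC\,\delta v\times S\bigr).
\end{equation}
Substituting \eqref{vdot} we obtain \eqref{id1}. Again by \eqref{vdot},
$\dot N=2\,v\cdot\dot v=N\,v\cdot(S\times b)$. Since
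$2\,p\cdot S=Cb\cdot S=F-v\cdot(S\times b)$, we obtain \eqref{id2}.

For \eqref{id3}, start from $\dot F=X\cdot B(S+\tS)+p\cdot R\nabla F$. We have
${}^tRp=b-p$ and $2\,p\cdot b=|b|^2$, so
$$
 2\,p\cdot R\nabla F=|b|^2-2F\,p\cdot\tS=|\nabla F|^2+(p\cdot S)^2-(p\cdot\tS)^2 .
$$
By \eqref{riccati} and \eqref{twoX},
$$
 |X+\Pi B\tS|^2-|X-\Pi BS|^2=|A\tS\times m|^2-|AS\times m|^2=|A\tS|^2-|AS|^2,
$$
where the last step uses $v\cdot\tS=v\cdot S$. Expanding the left side and applying
\eqref{AB}, we find
$$
 2X\cdot B(S+\tS)+(p\cdot S)^2-(p\cdot\tS)^2=S\cdot JS-\tS\cdot J\tS .
$$
This proves \eqref{id3}, and with it \eqref{key}.

\smallskip
(i) Integrating \eqref{key} over $m$ shows that the operator $\Q h=\int\K h\,dm$
commutes with $H_1$. Since $E_1$ is simple, $\Q\psi$ is a multiple of $\psi$, and it is
positive.

\smallskip
(ii) The mass of $\rho$ is one by (i). For a smooth function $\phi(S,m)$, integration
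by parts and \eqref{key} give
$$
 Q\int{\mathcal L}\phi\,d\rho
 =\iint\phi\,\psi\,\Bigl\{\frac1{2\beta}(H_1-E_1)\K\psi-\dv_m(X\,\K\psi)\Bigr\}dS\,dm=0 .
$$
The diffusion solves a stochastic differential equation with smooth coefficients on a
compact manifold, so its semigroup preserves $C^\infty$. Hence $\rho$ is stationary.

\smallskip
(iii) Start the diffusion with the law $\rho$. Given the whole path $S$, the point
$m(0)$ has a density, so almost surely it avoids the exceptional line of Oseledets. Thus
$x^{-1}\log|\xi(x)|\to\gamma$ almost surely, and boundedly if $|\xi(0)|=1$. By
\eqref{riccati} and \eqref{id2}, the derivative of $4\log|\xi|+\log N$ is $F$. Taking
expectations we get
$$
 4\gamma=\int F\,d\rho=\chi'(\beta),\qquad
 \chi(s):=\log\iint\psi(S)\psi(\tS)\,\frac{e^{sF}}{N}\,dS\,dm,
$$
where $\psi$ is kept fixed as $s$ varies.

We have $Q=\langle\psi,\Q\psi\rangle=e^{\chi(\beta)}$. To conclude that
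$\partial_\beta\log Q=\chi'(\beta)$, we must see that $\psi_1=\partial_\beta\psi$
contributes nothing. It is orthogonal to $\psi$, so $\langle\psi_1,\Q\psi\rangle=0$.
For the same reason $\psi_1=(H_1-E_1)h$ with $h$ smooth, so
$\langle\psi,\Q\psi_1\rangle=\langle\psi,(H_1-E_1)\Q h\rangle=0$.

The map $(S,m)\mapsto(\tS,-m)$ preserves $N^{-1}dS\,dm$, exchanges $S$ and $\tS$, and
changes the sign of $F$. So $\chi$ is even. It is strictly convex because $F$ is not
constant. Hence $\chi'(\beta)>0$ and $\beta\chi'(\beta)\ge\chi(\beta)-\chi(0)$. Finally
$e^{\chi(0)}\le\int N^{-1}dm=Q_0$, by the Cauchy--Schwarz inequality in $S$.
\end{proof}

\section{Explicit formulas for the density of solitons}

We now state and prove the main result. We write $d^2z$ and $ds$ for Lebesgue measure on
$\C$ and on $\R$.

\begin{thm}\label{main}
Let $J_1\le J_2\le J_3$ and $\beta>0$.

{\rm (i)} On $\C\setminus\R$ we have $G>0$ and
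\begin{equation}\label{gammaG}
 \gamma=\frac14\frac{\partial}{\partial\beta}\log G .
\end{equation}
If $J_1<J_2$, then $G$ extends continuously to the segment $(J_1,J_2)$, formula
\eqref{gammaG} holds there too, and
\begin{equation}\label{Gwall}
 G(s)=I\,f(s)^2,\qquad
 I=2\int_0^{\pi/2}\frac{d\theta}{f(t_\theta)^2\sqrt{t_\theta-J_1}},
\end{equation}
where $t_\theta=J_2\cos^2\theta+J_3\sin^2\theta$.

{\rm (ii)} Almost surely, as $L\to\infty$, the measures $\nu_L$ converge vaguely on
$\Omega$ to
\begin{equation}\label{nu}
 \nu=\frac{2\gamma}{\pi}\Bigl(\frac{d^2z}{|P|\,G^2}
      +{\bf 1}_{(J_1,J_2)}\frac{ds}{|P|^{1/2}\,G}\Bigr).
\end{equation}
Moreover $\Delta\gamma=\pi\nu$ on all of $\C$. In particular $\Delta\gamma$ has no mass
on $[J_3,\infty)$.
\end{thm}

For example, let $J=0$ and $\eta=\re k$. The solutions of \eqref{ode} are the linear
combinations of $k^{-1}e^{\pm\beta k}$. Hence $G=\sinh(2\beta\eta)/(\beta|k|^2)$ and
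$$
 \gamma=\frac\eta2\coth(2\beta\eta)-\frac1{4\beta},\qquad
 \nu=\frac{2\beta}{\pi}\,
 \frac{2\beta\eta\coth(2\beta\eta)-1}{\sinh^2(2\beta\eta)}\,d^2k .
$$
Up to normalization these are the formulas of \cite{KM}.

The proof has two steps. In the first we show that $Q$ and $G$ differ by a factor which
does not depend on $\beta$, so that \eqref{gammaG} follows from Theorem \ref{stat}. In
the second we show that $\nu_L$ tends to $\pi^{-1}\Delta\gamma$, and we compute this
measure.

\subsection{The first step --the eigenvalue $Q$--}

\begin{prop}\label{QG}
For $z\in\HH$ and $\beta\ge0$ we have $c\,Q=2\pi G$.
\end{prop}

We use Leray's residue formula \cite{Le}. Let $q$ be a holomorphic function on a complex
manifold $Z$, let $\alpha$ be a holomorphic form of top degree, and let $\Gamma$ be a
compact cycle in $\{q=0,\ dq\ne0\}$ of real dimension $\dim_\C Z-1$. Then there is a
compact cycle in $Z\setminus\{q=0\}$, the tube over $\Gamma$, on which $\alpha/q$ has
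the integral $2\pi i\int_\Gamma\alpha/dq$.

\begin{proof}
Both sides are real analytic in $z\in\HH$. So we may take $z$ close to a fixed point
$z_0>J_3$. Fix also $S\in S^2$, and write $W=W(z)$, so that $W(\bar z)=\overline W$.
The solution
$$
 y(\zeta)=y_1(\bar z)\,y_2(\zeta)-y_2(\bar z)\,y_1(\zeta)
$$
of \eqref{ode} satisfies $y(\bar z)=0$, $(\sqrt P\,y')(\bar z)=1$ and $y(z)=2iG(z)$.

The formula $r=W(\zeta)S'$, with $S'\cdot S'=1$, gives holomorphic coordinates
$(\zeta,S')$ near the point $W(z_0)S$ of $\C^3$, and $\psi$ extends holomorphically near
$S$. By Lemma \ref{wave} the function
$$
 u(t,r)=e^{\beta t}\,y(\zeta)\,\psi(S')
$$
is holomorphic and satisfies $(\partial_t^2+\Delta_r)u=0$ on a ball
${\mathcal B}\subset\C^4$ with centre $(0,WS)$, whose radius does not depend on $z$. Put
$$
 q=t^2+(r-WS)\cdot(r-WS),\qquad \Theta=q^{-1}\,{*du}-u\,{*d(q^{-1})},
$$
where $*du$ is the contraction of $dt\wedge dr_1\wedge dr_2\wedge dr_3$ with the
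gradient of $u$. Since $u$ and $q^{-1}$ are harmonic, $\Theta$ is a closed $3$-form on
${\mathcal B}\setminus\{q=0\}$.

The function $q$ is the determinant of $t+i(r-WS)\cdot\sigma$. So
${\mathcal B}\setminus\{q=0\}$ is homotopy equivalent to $GL_2(\C)$, and its third
homology is generated by a small real sphere about the centre, which corresponds to
$SU(2)$. By the mean value property, the integral of $\Theta$ over this sphere is
$4\pi^2u(0,WS)$. Hence
\begin{equation}\label{periods}
 \text{every period of }\Theta\text{ is an integer multiple of }8\pi^2i\,G(z)\,\psi(S).
\end{equation}

We now exhibit $Q$ as a period. Let $Z$ be the hypersurface $\zeta=\bar z$ in
${\mathcal B}$, with coordinates $(t,S')$. On $Z$ we have $u=0$. The vector area element
of the surface $r=\overline WS'$ is
$(\det\overline W)\,\overline W^{-1}S'\,dS'=2\sqrt P\,\partial_\zeta r\,dS'$, where $dS'$
now denotes the holomorphic area form. Therefore
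$$
 \Theta|_Z=-2\,q^{-1}e^{\beta t}\,\psi(S')\,dt\wedge dS' .
$$
Let $\Gamma$ be the $2$-cycle
$$
 S^2\ni m\longmapsto(t,S')=(F,\tS).
$$
As $z\to z_0$ we have $F\to0$ and $\tS\to S$ uniformly, so $\Gamma$ lies in $Z$. Put
$\ell=B(S+\tS)$. This is a nonzero real vector, and $m\cdot\ell=F$. From
$\tS-S=v\times(S+\tS)$ and \eqref{rule} we get, on $\Gamma$,
$$
 r-WS=A(\tS-S)-iB(S+\tS)=m\times\ell-i\ell .
$$
The square of this vector is $-F^2$, so $q=0$ on $\Gamma$. Suppose that $d(q|_Z)$
vanishes at a point of $\Gamma$. Then $F=0$ there, and the nonzero null vector
$m\times\ell-i\ell$ is proportional to the normal $\overline W^{-1}\tS$. This is
impossible for $z$ near $z_0$, because the normal is then close to a nonzero real
vector. So Leray's formula applies. Where $t\ne0$, the residue form is
$-e^{\beta t}\psi(S')\,dS'/t$.

It remains to pull back $dS'$. Take tangent vectors at $m$ with
$\delta_1m\times\delta_2m=m$. By \eqref{cross}, $\delta_1v\times\delta_2v=cp$ and
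${}^tC\delta_1v\times{}^tC\delta_2v=\frac12cNb$. Hence \eqref{var} gives
$$
 \tS\cdot(\delta_1\tS\times\delta_2\tS)
 =\frac4{N^2}\,S\cdot\bigl({}^tC\delta_1v\times{}^tC\delta_2v\bigr)=\frac{2cF}{N}.
$$
So the residue form pulls back to $-2c\,(\K\psi)\,dm$ where $F\ne0$. The function
$m\mapsto F$ is real analytic, and it is positive at $m=S$ for $z$ near $z_0$. Thus the
set where $F\ne0$ is dense, and the formula holds everywhere by continuity. The period
of $\Theta$ over the tube is therefore $\pm4\pi i\,c\,Q\,\psi(S)$.

By \eqref{periods}, $c\,Q=2\pi nG$ for an integer $n=n(z)$. As $z\to z_0$ we have
$$
 Q\to4\pi,\qquad c\sim\frac{\im z}{2\sqrt{P(z_0)}},\qquad
 G\sim\frac{\im z}{\sqrt{P(z_0)}}.
$$
Hence $n=1$ for $z$ near $z_0$.
\end{proof}

Proposition \ref{QG} and \eqref{gammaQ} show that on $\C\setminus\R$ the functions $G$
and $G_0$ are positive, that \eqref{gammaG} holds, and that
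\begin{equation}\label{lower}
 4\beta\gamma\ge\log(G/G_0).
\end{equation}

\subsection{The second step --the zeros of $D_L$--}

\begin{lem}\label{entry}
Let $z\notin\R$. For each choice of the roots $w_a$ we have
$L^{-1}\log|a_L(w)|\to\gamma(z)$ almost surely.
\end{lem}

\begin{proof}
By the symmetries in subsection 1.2 we may take $z\in\HH$ and principal roots. Let
$\xi(x)=T_x\xi(0)$ be the solution used in the proof of Theorem \ref{stat} (iii), with
$|\xi(0)|=1$. Its components satisfy
$$
 |\xi_1|=\tfrac12|m+e_3|\,|\xi|,\qquad|\xi_2|=\tfrac12|m-e_3|\,|\xi| .
$$
The process $m(x)$ is stationary, with bounded speed and a bounded one-point density.
Sampling it at steps $\varepsilon$, we see that it comes within $\varepsilon$ of
$\pm e_3$ during $[n,n+1]$ with probability $O(\varepsilon)$. Take $\varepsilon=n^{-2}$.
By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{comp}
 |\xi_j(x)|\ge\tfrac12\,x^{-2}\,|\xi(x)|\qquad(j=1,2)
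\end{equation}
for all large $x$.

Let ${\bf e}={}^t(1,0)$. On $[0,L]$ the path $-S(L-x)$ has the same law as $S(x)$, and
its transfer matrix is $T_L^{-1}$. So $|T_L{\bf e}|$ has the same law as
$$
 |T_L^{-1}{\bf e}|\ge|\det(T_L^{-1}{\bf e},\,\xi(0))|=|\xi_2(L)| .
$$
It follows from \eqref{comp} that the almost sure limit of $L^{-1}\log|T_L{\bf e}|$ is
at least $\gamma$, hence equal to $\gamma$.

Since $\det(T_L{\bf e},\xi(L))$ is constant and $\gamma>0$, the angle between the lines
through $T_L{\bf e}$ and $\xi(L)$ is exponentially small. By \eqref{comp}, the first
component $a_L$ of $T_L{\bf e}$ then satisfies $|a_L|\ge\frac14L^{-2}|T_L{\bf e}|$ for
large $L$.
\end{proof}

By Lemma \ref{entry} and Fubini's theorem, almost surely the subharmonic functions
$L^{-1}\log|D_L|$ converge to $2\gamma$ at almost every point of $\Omega$. By
\eqref{upper} they are locally uniformly bounded above. A sequence of subharmonic
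functions with such a bound on a connected open set either tends to $-\infty$ locally
uniformly or has a subsequence which converges in $L^1_{\rm loc}$
(\cite[Theorem 4.1.9]{Ho}). Hence the convergence to $2\gamma$ holds in
$L^1_{\rm loc}(\Omega)$, and
$$
 \nu_L=\frac1{2\pi L}\,\Delta\log|D_L|\longrightarrow\frac1\pi\,\Delta\gamma
$$
as distributions. The measures are positive, so the convergence is vague.

It remains to compute $\Delta\gamma$. In Definition \ref{defG} take $y_1=f$. Since
$G>0$, the function $f$ has no zero in $\HH$. With $M=y_2/f$ we have
$$
 G=|f|^2\,\im M,\qquad M'=\frac1{f^2\sqrt P}\qquad\text{on }\HH .
$$
Thus $\Delta\log G=-|M'|^2/(\im M)^2=-|P|^{-1}G^{-2}$. Differentiating in $\beta$ and
using \eqref{gammaG}, we get
$$
 \Delta\gamma=-\frac1{4|P|}\frac{\partial}{\partial\beta}\,G^{-2}
             =\frac{2\gamma}{|P|\,G^2}\qquad\text{on }\C\setminus\R .
$$
This is the first term of \eqref{nu}.

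On the real axis there are four cases. A subharmonic function is the limit of its means
over small discs. So wherever $\gamma|_{\C\setminus\R}$ extends continuously to the axis,
the extension is $\gamma$. Note also that $M$ continues holomorphically from $\HH$
across $(-\infty,J_3)\setminus\{J_1,J_2\}$, because $f>0$ there.

\smallskip
(a) Near $(J_3,\infty)$ the function $\im(\overline{y_1}y_2)$ is odd under conjugation.
So $G/|\im z|$ is real analytic there, and it equals $P^{-1/2}>0$ on the axis. Hence
$\gamma$ is real analytic, and the interval has no mass.

\smallskip
(b) On $(-\infty,J_1)$ and on $(J_2,J_3)$ the derivative $M'$ is purely imaginary and
nonzero. So the continuation of $\im M$ is even under conjugation. On the interval it is
nonnegative and strictly monotone, hence positive. Again $\gamma$ is real analytic, and
there is no mass.

\smallskip
(c) On $(J_1,J_2)$ the boundary value of $\sqrt P$ is $-|P|^{1/2}$. So $M'$ is real, and
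$\im M$ is constant. To find the constant, integrate $M'$ along a path in $\HH$ starting
just to the right of $J_3$, where $M$ is real. The result is
$$
 \int_{J_2}^{J_3}\frac{ds}{f(s)^2|P(s)|^{1/2}}\quad\text{if }J_2<J_3,\qquad
 \frac{\pi}{f(J_3)^2\sqrt{J_3-J_1}}\quad\text{if }J_2=J_3 .
$$
Both are equal to $I$. This proves \eqref{Gwall} and completes part (i). The derivative
of $\log G$ in the direction of the upward normal is $M'/I=-|P|^{-1/2}G^{-1}$. By
\eqref{gammaG}, that of $\gamma$ is $\gamma\,|P|^{-1/2}G^{-1}$. Since $\gamma$ is even,
$\Delta\gamma$ has the linear density $2\gamma\,|P|^{-1/2}G^{-1}$ on the segment. This is
the second term of \eqref{nu}.

\smallskip
(d) A subharmonic function equals $-\infty$ at an atom of its Laplacian. Since
$\gamma\ge0$, the points $J_a$ have no mass.

\smallskip
Theorem \ref{main} is proved. \hfill$\Box$

\section{Bethe ansatz equation and domain walls}

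We draw two consequences of Theorem \ref{main}. For the first, let
$$
 \varphi(z,z')=\log\biggl|\frac{k(z)+\overline{k(z')}}{k(z)-k(z')}\biggr|
$$
be the Green function of $\Omega$.

\begin{thm}\label{tba}
For $z\in\Omega$ we have the Thouless formula
\begin{equation}\label{thouless}
 2\gamma(z)=\re k(z)-\int\varphi(z,z')\,\nu(dz').
\end{equation}
For $z\in\C\setminus\R$ and for $z\in(J_1,J_2)$ we have
\begin{equation}\label{bethe}
\begin{split}
 \log\frac{G(z)}{G_0(z)}=2\beta\re k(z)
 &-\frac1{2\pi}\int_\C\varphi(z,z')
   \Bigl(\frac1{G_0(z')^2}-\frac1{G(z')^2}\Bigr)\frac{d^2z'}{|P(z')|}\\
 &-\frac1\pi\int_{J_1}^{J_2}\varphi(z,s)
   \Bigl(\frac1{G_0(s)}-\frac1{G(s)}\Bigr)\frac{ds}{|P(s)|^{1/2}} .
\end{split}
\end{equation}
\end{thm}

\begin{proof}
The function $\re k-2\gamma$ is superharmonic on $\Omega$, with Laplacian $-2\pi\nu$. By
\eqref{upper} it lies between $0$ and $\re k$. By the Riesz decomposition theorem
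(\cite[\S4.5]{Ra}), a nonnegative superharmonic function is the sum of the Green
potential of its Riesz measure and a nonnegative harmonic function $h$. Here
$0\le h\le\re k$ on the half plane $\re k>0$. Reflection and Liouville's theorem give
$h=\alpha\re k$ with a constant $\alpha\ge0$.

Let $z\to\infty$ along the positive imaginary axis. Then $B/\re k$ and $cA$ tend to the
identity matrix. Since $v\cdot\tS=v\cdot S$, we get $N\to2$ and $F/\re k\to2\,m\cdot S$
uniformly. Hence $\log(Q/Q_0)\sim2\beta\re k$, and \eqref{gammaQ} gives
$\liminf2\gamma/\re k\ge1$. So $\alpha=0$, which is \eqref{thouless}.

By \eqref{gammaG} we can write \eqref{nu} as
$$
 \nu=-\frac{\partial}{\partial\beta}\Bigl(\frac1{4\pi}\frac{d^2z}{|P|\,G^2}
      +\frac{{\bf 1}_{(J_1,J_2)}}{2\pi}\frac{ds}{|P|^{1/2}\,G}\Bigr).
$$
Now integrate \eqref{thouless} over the inverse temperature from $0$ to $\beta$. Since
$\varphi$ and $\nu$ are positive, the integrations may be exchanged, and \eqref{bethe}
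follows.
\end{proof}

Equation \eqref{bethe} is a thermodynamic Bethe ansatz equation with the occupation
function $G^{-2}$ for breathers and $G^{-1}$ for walls. In the easy axis case
$J_1=J_2=J_3-\omega^2$ the last integral is absent, and
$$
 G_0=\frac1\omega\log\Bigl|\frac{\omega+k}{\omega-k}\Bigr|
$$
is half the magnetization carried by the soliton (see \cite{KIK}), the variable called
$\sigma$ in \cite{BKI}. With $\vartheta=G^{-2}$, twice \eqref{bethe} says that
$-\log(\vartheta\sigma^2)$ is $\beta$ times the soliton energy minus an integral of
$\sigma^{-2}-\vartheta$. These are the two expressions produced by the corrected entropy
in \cite[equations (3) and (5)]{BKI}. Thus the correction $\sigma^{-2}$ is the
occupation function at $\beta=0$. In the biaxial case magnetization is not conserved,
and the elliptic integral $G_0$ takes its place.

The second consequence concerns the mass of the wall segment.

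\begin{thm}
Let $J_1<J_2<J_3$ and $\omega_a=\sqrt{J_3-J_a}$. As $\beta\to\infty$,
$$
 \nu\bigl((J_1,J_2)\bigr)\sim4\omega_2
 \Bigl(\frac{\beta\omega_2}{\pi}\cdot
       \frac{\omega_1+\omega_2}{\omega_1-\omega_2}\Bigr)^{1/2}e^{-2\beta\omega_2}.
$$
\end{thm}

\begin{proof}
Put $V=\omega_1^2S_1^2+\omega_2^2S_2^2$ and $Y=\sqrt\beta\,(S_1,S_2)$. The function
$\psi$ is the ground state of $-\Delta_S+\beta^2V$, with an eigenvalue $\epsilon$. We use
the harmonic approximation at the two symmetric wells $\pm e_3$ (\cite{Si}, \cite{HS}).
It says that $\epsilon=O(\beta)$, and that near each well $\beta^{-1/2}\psi$ converges,
locally in $L^2(dY)$, to a positive multiple of
$\exp\{-(\omega_1Y_1^2+\omega_2Y_2^2)/2\}$.

Multiply the eigenvalue equation by $\psi$ and by $V\psi$, and integrate. This gives
$$
 \beta^2\!\int V\psi^2\le\epsilon,\qquad
 \beta^2\!\int V^2\psi^2\le\epsilon\int V\psi^2+\frac12\int\psi^2\Delta_SV=O(1).
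$$
By the Cauchy--Schwarz inequality, $\int_{\beta V>\lambda}\psi=O((\beta\lambda)^{-1/2})$.
So under the probability measure proportional to $\psi\,dS$, the vector $Y$ converges in
law to the above Gaussian, and $\beta(1-|S_3|)$ converges in law to $|Y|^2/2$.

The product $If^2$ does not change when $f$ is multiplied by a constant, so we may
assume $f(J_3)=1$. Then $f$ is the mean of $\cosh(\beta kS_3)$ under this probability
measure, and
$$
 f^2\sim\frac{\omega_1\omega_2\,e^{2\beta k}}{4(\omega_1+k)(\omega_2+k)}
$$
uniformly for $\omega_2\le k\le\omega_1$. For $k=\lambda/\beta$ we have
$f\to\cosh\lambda$. Jensen's inequality gives $f\ge\cosh(\beta k/2)$ for all $k\ge0$ and
large $\beta$. By dominated convergence,
$$
 I=\int_0^{\omega_2}\frac{2\,dk}{f^2\sqrt{(\omega_1^2-k^2)(\omega_2^2-k^2)}}
  \sim\frac2{\beta\omega_1\omega_2}.
$$
Therefore $G^{-1}\sim2\beta(\omega_1+k)(\omega_2+k)\,e^{-2\beta k}$ uniformly on the
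segment.

The inequality \eqref{lower} extends to the segment by continuity, and $G_0$ is a
positive constant there. Together with \eqref{upper} it shows that $\gamma\to k/2$
uniformly. Substituting in \eqref{nu}, we get
$$
 \nu\bigl((J_1,J_2)\bigr)\sim\frac{4\beta}{\pi}\int_{\omega_2}^{\omega_1}
 \Bigl(\frac{(\omega_1+k)(k+\omega_2)}{(\omega_1-k)(k-\omega_2)}\Bigr)^{1/2}
 e^{-2\beta k}\,k\,dk .
$$
Laplace's method at $k=\omega_2$ finishes the proof.
\end{proof}

Here $2\omega_2$ is the energy of the lightest wall. As $\omega_1\to\infty$, the right
side of the formula in the theorem tends to the ideal gas density of sine-Gordon kinks
and antikinks found in \cite{CKBT}.

\begin{thebibliography}{99}

\bibitem{Ar}
F. M. Arscott,
Periodic differential equations,
Pergamon Press, 1964.

\bibitem{BKI}
A. Bastianello, \v Z. Krajnik and E. Ilievski,
Landau-Lifschitz magnets: exact thermodynamics and transport,
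Phys. Rev. Lett. {\bf 133} (2024), 107102; arXiv:2404.12106.

\bibitem{Bo}
A. I. Bobenko,
The Landau--Lifshitz equation. The dressing procedure. Elementary excitations,
Zap. Nauchn. Sem. LOMI {\bf 123} (1983), 58--66.

\bibitem{Br}
A. Brollo,
Thermodynamic Bethe Ansatz for the Toda chain from inverse scattering transform,
arXiv:2611.03857.

\bibitem{Ch}
S. G. Chung,
Breakdown of the soliton-gas phenomenology for the classical statistical mechanics of
the sine-Gordon model,
J. Phys. A {\bf 23} (1990), L1241.

\bibitem{CS}
W. Craig and B. Simon,
Subharmonicity of the Lyaponov index,
Duke Math. J. {\bf 50} (1983), 551--560.

\bibitem{CKBT}
J. F. Currie, J. A. Krumhansl, A. R. Bishop and S. E. Trullinger,
Statistical mechanics of one-dimensional solitary-wave-bearing scalar fields: exact
results and ideal-gas phenomenology,
Phys. Rev. B {\bf 22} (1980), 477--496.

\bibitem{DGIV}
J. De Nardis, S. Gopalakrishnan, E. Ilievski and R. Vasseur,
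Superdiffusion from emergent classical solitons in quantum spin chains,
Phys. Rev. Lett. {\bf 125} (2020), 070601.

\bibitem{EFK}
P. Etingof, E. Frenkel and D. Kazhdan,
Hecke operators and analytic Langlands correspondence for curves over local fields,
Duke Math. J. {\bf 172} (2023), 2015--2071.

\bibitem{FT}
L. D. Faddeev and L. A. Takhtajan,
Hamiltonian methods in the theory of solitons,
Springer-Verlag, 1987.

\bibitem{FL}
H. L. Frisch and S. P. Lloyd,
Electron levels in a one-dimensional random lattice,
Phys. Rev. {\bf 120} (1960), 1175--1189.

\bibitem{Ha}
B. I. Halperin,
Green's functions for a particle in a one-dimensional random potential,
Phys. Rev. {\bf 139} (1965), A104--A117.

\bibitem{HS}
B. Helffer and J. Sj\"ostrand,
Multiple wells in the semi-classical limit I,
Comm. Partial Differential Equations {\bf 9} (1984), 337--408.

\bibitem{Ho}
L. H\"ormander,
The analysis of linear partial differential operators I,
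Springer-Verlag, 1983.

\bibitem{KM}
P. Kazakopoulos and A. L. Moustakas,
Nonlinear Schr\"odinger equation with random Gaussian input: distribution of inverse
scattering data and eigenvalues,
Phys. Rev. E {\bf 78} (2008), 016603.

\bibitem{KB}
R. Koch and A. Bastianello,
Exact thermodynamics and transport in the classical sine-Gordon model,
SciPost Phys. {\bf 15} (2023), 140.

\bibitem{KIK}
A. M. Kosevich, B. A. Ivanov and A. S. Kovalev,
Magnetic solitons,
Phys. Rep. {\bf 194} (1990), 117--238.

\bibitem{KS}
J. A. Krumhansl and J. R. Schrieffer,
Dynamics and statistical mechanics of a one-dimensional model Hamiltonian for
structural phase transitions,
Phys. Rev. B {\bf 11} (1975), 3535--3545.

\bibitem{Le}
J. Leray,
Le calcul diff\'erentiel et int\'egral sur une vari\'et\'e analytique complexe
(Probl\`eme de Cauchy III),
Bull. Soc. Math. France {\bf 87} (1959), 81--180.

\bibitem{Os}
V. I. Oseledets,
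A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems,
Trans. Moscow Math. Soc. {\bf 19} (1968), 197--231.

\bibitem{PG}
V. Pasquier and M. Gaudin,
The periodic Toda chain and a matrix generalization of the Bessel function recursion
relations,
J. Phys. A {\bf 25} (1992), 5243--5252.

\bibitem{Ra}
T. Ransford,
Potential theory in the complex plane,
Cambridge University Press, 1995.

\bibitem{Si}
B. Simon,
Semiclassical analysis of low lying eigenvalues I,
Ann. Inst. H. Poincar\'e Sect. A {\bf 38} (1983), 295--308.

\bibitem{Sk}
E. K. Sklyanin,
On complete integrability of the Landau--Lifshitz equation,
LOMI preprint E-3-79, Leningrad, 1979.

\bibitem{Sp}
H. Spohn,
Generalized Gibbs ensembles of the classical Toda chain,
J. Stat. Phys. {\bf 180} (2020), 4--22.

\bibitem{ZT}
V. E. Zakharov and L. A. Takhtajan,
Equivalence of the nonlinear Schr\"odinger equation and the equation of a Heisenberg
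ferromagnet,
Theoret. and Math. Phys. {\bf 38} (1979), 17--23.

\end{thebibliography}
\end{document}
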